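\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hyphens]{url}
\usepackage{hyperref}

\renewcommand{\O}{\mathscr{O}}
\renewcommand{\H}{{\rm H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\spec}{{\rm Spec}}
\newcommand{\sph}{{\rm Sph}}
\newcommand{\et}{{\rm\acute{e}t}}
\newcommand{\het}{{\rm h\mbox{-}\acute{e}t}}
\newcommand{\stacks}[1]{\cite[Tag~#1]{stacks}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{announce}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

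\title{Theorems A and B for Henselian schemes\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Henselian scheme is an algebraic model for a small neighborhood of a closed subscheme. Devadas states two main theorems about such schemes in positive characteristic: finitely presented sheaves on an affine Henselian scheme come from modules, and quasi-coherent sheaves have the same Zariski and Henselian \'etale cohomology.

We show that the first statement is false, by constructing a line bundle with no nonzero global section. We give an elementary proof of the second in full generality, in which Noetherian induction and Hensel's lemma replace Gabber's affine analogue of proper base change. We then correct the first statement: a finitely presented sheaf comes from a module exactly when its higher cohomology vanishes.
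\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Two facts govern quasi-coherent sheaves on an affine scheme. Each such sheaf comes from a module (``Theorem A''), and the sheaf attached to a module has no higher cohomology (``Theorem B''). Both statements make sense on the Henselian spectrum $\sph(A,I)$ of a Henselian pair, where a module $M$ defines the sheaf $\widetilde M$ with sections $M\otimes_A A_f^h$ over $D(f)$. The usual proofs clear denominators, and they do not carry over, since an element of $A_f^h$ is an algebraic function and need not be a fraction.

Both statements fail in characteristic $0$. In characteristic $p$ an algebraic function satisfies an additive equation, and one can clear denominators in that equation instead. We will see that this is enough for Theorem B. Theorem A, on the other hand, fails in every characteristic.

\subsection{Results}

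The first main theorem of Devadas \cite[Theorem 3.2.8]{dev} asserts that if $A$ has characteristic $p>0$, then every finitely presented sheaf on $\sph(A,I)$ is isomorphic to some $\widetilde M$. (We refer to the arXiv version throughout.) \emph{This assertion is false, so we cannot give a simpler proof of it.} In the following counterexample one may take $k=\mathbf F_p$.

\begin{announce}{thm:counter}
Let $k$ be a field and $(A,I)$ the Henselization of $k[x,y]$ along the curve $y(y-x(x-1))=0$. Some invertible sheaf on $\sph(A,I)$ has no nonzero global section, and so is not associated to any $A$-module.
\end{announce}

The proof takes half a page and can be read directly after Section~\ref{sub:sheaves}. Remark~\ref{rmk:gap} identifies the faulty step in \cite{dev}.

The other main theorem of \cite{dev} in positive characteristic compares the Zariski topology with the Henselian \'etale (\emph{h-\'etale}) topology. It is correct, and it is the theorem for which we give a simpler proof. It appears as part (iii) below.

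\begin{announce}{thm:main}
Let $\G$ be a quasi-coherent sheaf on a Henselian scheme $X$ over a Henselian pair of positive characteristic.
\begin{enumerate}[(i)]
\item The presheaf $\G_\het$ on the small h-\'etale site $X_\het$ is a sheaf.
\item If $X$ is affine and $\G=\widetilde M$, then $\H^i(X,\G)=0=\H^i(X_\het,\G_\het)$ for $i>0$.
\item The natural map $\H^i(X,\G)\to\H^i(X_\het,\G_\het)$ is bijective for all $i\ge0$.
\end{enumerate}
\end{announce}

There are no Noetherian or finiteness hypotheses. The theorem contains \cite[Theorem 3.2.6, Lemma 5.3.8, Theorem 5.3.9]{dev} and the positive characteristic case of \cite[Theorem 5.3.5]{dev}, and it gives \cite[Corollary 5.3.11]{dev} at once.

All three parts follow from the exactness of one complex, the Henselized Amitsur complex (Proposition~\ref{prop:key}). By Noetherian induction we may assume that $A$ is a domain and that the cohomology of this complex is a vector space over the fraction field. After rescaling, any class is then killed by an operator $1-\sum_{i\ge1} b_iF^i$, where $F$ is Frobenius and $b_i\in A$. Hensel's lemma shows that all such operators are invertible.

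Finally, we prove a corrected form of Theorem A.

\begin{announce}{thm:corrected}
Let $(A,I)$ be a Henselian pair of positive characteristic. For a finitely presented sheaf on $\sph(A,I)$, it is equivalent to be associated to an $A$-module, to have no higher cohomology, and to be generated by global sections.
\end{announce}

In particular the original assertion does hold for Noetherian $A$ of dimension at most $1$ (Remark~\ref{rmk:dimone}), so our counterexample has the least possible dimension among Noetherian rings.

\subsection{History and sources}

Greco and Strano \cite{gs} claimed Theorems A and B for all quasi-coherent sheaves on affine Henselian schemes. De Jong \cite{dja} disproved Theorem B in characteristic $0$, using a triangle of lines in the plane, and Devadas deduced that Theorem A also fails there \cite[Example 3.1.16]{dev}. Gongyo, Kato and Uchiba \cite{gku} have since shown that $\H^1(X,\O_X)\ne0$ for a large class of affine $X$ in characteristic $0$ and in mixed characteristic.

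Theorem B for the sheaves $\widetilde M$ in characteristic $p$ is due to de Jong \cite{djb}. The exactness of the Henselized Amitsur complex in positive characteristic is also known, from de Jong and Olander \cite[Section 3]{djo}. These proofs, like the proof of the comparison theorem in \cite{dev}, rest on the theorem of Gabber and Huber \cite{gabber,huber}: for a Henselian pair $(A,I)$, restriction from $\spec(A)$ to $\spec(A/I)$ preserves the cohomology of every torsion \'etale sheaf. The deductions are short, and the difficulty lies in that theorem. We know of no earlier proof that avoids it. Our proof of Theorem~\ref{thm:main} does not use it even in degree $0$. Nor does it use the equivalence of $X_\het$ with the \'etale site of the underlying scheme \cite[Proposition 5.3.3]{dev}. The standard facts that we do use are stated in the Appendix.

Several of our ingredients have precedents. Additive equations for algebraic elements go back to Ore \cite{ore}. The Henselized projective line in characteristic $p$ is treated by direct computation in \cite{djc,ghga}, and Bhatt and Lurie derive $p$-torsion proper base change from Frobenius modules \cite[Section 10.6]{bl}. It is observed in \cite[Section 2C]{gku} that a nonzerodivisor generating $I$ acts invertibly on higher cohomology; our induction extends this to all nonzero elements of a domain.

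The counterexample is a multiplicative version of de Jong's construction from a loop of curves. Its mechanism, that an algebraic element has only finitely many conjugates, is used additively in \cite[Section 3]{gku}. A rank one local system also gives a non-algebraic sheaf in o-minimal geometry \cite[Example 3.2]{bbt}. Lemma~\ref{lem:sub} is an affine counterpart of results of Kato \cite{kato} and Devadas \cite{ghga} on subsheaves, and its proof adapts the argument for the sheaf property of $\O_X$ in \cite{dja} and \cite[Proposition 2.1.2]{dev}.

\section{Henselian schemes and their coverings}

In this section we fix definitions, which agree with those of \cite{dev}, and describe a cofinal class of h-\'etale coverings. When an ideal $I\subset A$ is given, $R^h$ denotes the Henselization of an $A$-algebra $R$ along $IR$. A ring has \textbf{positive characteristic} if some positive integer, not necessarily prime, is zero in it.

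\subsection{Quasi-coherent sheaves}\label{sub:sheaves}

\begin{definition}\label{def:sph}
Let $(A,I)$ be a Henselian pair, and write $D(f)$ for the locus in $V(I)$ where $f\in A$ does not vanish. The \textbf{affine Henselian scheme} $\sph(A)=\sph(A,I)$ is the space $V(I)$ with structure sheaf $D(f)\mapsto A_f^h$. The \textbf{sheaf associated to an $A$-module} $M$ is $\widetilde M\colon D(f)\mapsto M\otimes_AA_f^h$.

A \textbf{Henselian scheme} is a locally ringed space covered by affine Henselian schemes. A sheaf of modules on it is \textbf{quasi-coherent} if it is locally of the form $\widetilde M$, and \textbf{finitely presented} if the modules $M$ can be taken finitely presented.
\end{definition}

That these presheaves are sheaves belongs to the foundations of the subject \cite{kpr,dev}. In positive characteristic it is also the case $B=\prod A_{f_j}$ of Proposition~\ref{prop:key}, which is a statement about rings alone.

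We will use some formal consequences of the definition. The open subspace $D(f)$ is $\sph(A_f^h)$. The functor $M\mapsto\widetilde M$ commutes with direct sums, and it is exact because $A_f^h$ is $A$-flat. Taking a free presentation of $M$, we see that $\widetilde M$ is generated by global sections and that its pullback along $\sph(A')\to\sph(A)$ is associated to $M\otimes_AA'$. Morphisms $\sph(A',I')\to\sph(A,I)$ correspond to ring maps carrying $I$ into $\sqrt{I'}$, so the universal property of Henselization gives
\[
\sph(R^h)\times_{\sph(A)}\sph(S^h)=\sph\bigl((R\otimes_AS)^h\bigr).
\]

\subsection{Standard h-\'etale coverings}

\begin{definition}
A morphism of Henselian schemes is \textbf{h-\'etale} if, locally on source and target, it is $\sph(E^h)\to\sph(A)$ for an \'etale $A$-algebra $E$. The site $X_\het$ consists of the h-\'etale morphisms $g\colon Y\to X$, and its coverings are the jointly surjective h-\'etale families. For a quasi-coherent sheaf $\G$ on $X$ we put $\G_\het(Y)=\Gamma(Y,g^*\G)$.

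A \textbf{standard covering} is a finite family $\{\sph(E_j^h)\to\sph(A)\}$ such that $\prod_jE_j$ is \'etale and faithfully flat over $A$.
\end{definition}

\begin{lemma}\label{lem:standard}
Every h-\'etale covering of $\sph(A,I)$ is refined by a standard covering. For an open covering one can take $E_j=A_{f_j}$.
\end{lemma}

\begin{proof}
Let $Y\to\sph(A)$ be h-\'etale and let $y\in Y$. Restrict a chart at $y$ to a distinguished open $D(f)$ of $\sph(A)$ contained in its target. This gives a neighborhood $\sph(C^h)$ of $y$ with $C$ \'etale over $A_f^h$. By Lemmas~\ref{lem:hens}(a) and~\ref{lem:etale}(a), we have $C=E\otimes_{A'}A_f^h$, where $A_f\to A'\to E$ are \'etale and $(A')^h=A_f^h$. The universal property gives $C^h=E^h$. Thus $Y$ is covered by opens $\sph(E^h)$ with $E$ \'etale over $A$. If $Y$ is open in $\sph(A)$, we simply take $E=A_f$.

The maps $\spec(E/IE)\to\spec(A/I)$ are open. Given a covering, we can therefore choose finitely many such algebras $E_j$ whose images cover $V(I)$. Since $V(I)$ contains every maximal ideal of $A$, the flat algebra $\prod E_j$ is faithfully flat.
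\end{proof}

\section{Cohomology in positive characteristic}

In this section we prove the comparison theorem. The work is done in Proposition~\ref{prop:key}, and the rest is the usual passage from \v{C}ech cohomology to sheaf cohomology.

\subsection{The Henselized Amitsur complex}

We need two facts about additive polynomials. In both, $p$ is a prime.

\begin{lemma}\label{lem:bij}
Let $(R,J)$ be a Henselian pair with $pR=0$, and let $b_1,\dots,b_r\in R$. Then $\tau(w)=w-\sum_{i=1}^rb_iw^{p^i}$ defines an additive bijection $J\to J$.
\end{lemma}

\begin{proof}
For $w\in J$ we have $\tau(w)\in w(1+J)$, and $1+J$ consists of units. Hence the additive map $\tau$ is injective on $J$. For $c\in J$, the $R$-algebra $R[W]/(\tau(W)-c)$ is \'etale because $\tau'(W)=1$. Its map to $R/J$ given by $W\mapsto0$ lifts to $R$ by Lemma~\ref{lem:hens}(c). The image of $W$ is an element $w\in J$ with $\tau(w)=c$.
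\end{proof}

\begin{lemma}\label{lem:ore}
Let $E$ be an \'etale algebra over a field $L$ of characteristic $p$. Every $z\in E$ satisfies an equation $z=\sum_{i=1}^ra_iz^{p^i}$ with $a_i\in L$.
\end{lemma}

\begin{proof}
As a finite product of finite separable extensions, $E$ is spanned over $L$ by $p$th powers. So Frobenius carries bases of $E$ to bases, and therefore preserves linear independence. Let $N_j$ be the span of the $z^{p^i}$ with $i\ge j$. Frobenius carries a basis of $N_0$ into $N_1\subseteq N_0$. Hence $N_1=N_0$, and $z\in N_1$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $A$ be a ring of positive characteristic, $I$ an ideal, and $B$ a faithfully flat \'etale $A$-algebra. Let
\[
K=\bigl(0\to A^h\to B^h\to(B\otimes_AB)^h\to(B\otimes_AB\otimes_AB)^h\to\cdots\bigr),
\]
with differentials the alternating sums of the Henselized coface maps. Then $M\otimes_AK$ is exact for every $A$-module $M$.
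\end{proposition}

\begin{proof}
\emph{Step 1: we may assume that $A$ is Noetherian.} By Lemma~\ref{lem:etale}(a), $B$ descends to a faithfully flat \'etale algebra $B_0$ over a finitely generated subring $A_0\subseteq A$. For each finitely generated subring $A_\lambda\supseteq A_0$, form the complex $K_\lambda$ from $A_\lambda$, $I\cap A_\lambda$ and $A_\lambda\otimes_{A_0}B_0$. Henselization commutes with filtered colimits, so $M\otimes_AK=\varinjlim M\otimes_{A_\lambda}K_\lambda$. It is thus enough to treat each $A_\lambda$.

\medskip
\emph{Step 2: Noetherian induction.} Call $M$ \emph{good} if $M\otimes_AK$ is exact. Good modules are closed under filtered colimits, and under extensions because the terms of $K$ are flat. A finitely generated module killed by an ideal $\mf a$ has a finite filtration with quotients $A/\mf q$, for primes $\mf q\supseteq\mf a$. So it suffices to show that $A/\mf p$ is good for each prime $\mf p$, and we may assume this for all strictly larger primes.

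Henselization commutes with quotients, so we may replace $A$ by $A/\mf p$. Now $A$ is a domain of prime characteristic $p$, with fraction field $L$, and $A/fA$ is good for every $f\neq0$. We must show that $H=\H^n(K)$ vanishes for each $n$. The exact sequence
\[
0\to K\xrightarrow{\ f\ }K\to K/fK\to0
\]
shows that every $f\ne0$ acts bijectively on $H$. Hence $H=\H^n(L\otimes_AK)$ is an $L$-vector space.

\medskip
\emph{Step 3: Hensel's lemma.} The $p$th power map $F$ is additive and commutes with ring maps, so it is an endomorphism of the complex $K$. For any $b_1,\dots,b_r\in A$, the endomorphism
\[
\tau=1-\sum_{i=1}^rb_iF^i
\]
restricts to an automorphism of the subcomplex $IK$, by Lemma~\ref{lem:bij}. The quotient $K/IK$ is the ordinary Amitsur complex of $A/I\to B/IB$, which is exact by Lemma~\ref{lem:etale}(b). Therefore $\H^n(IK)=H$, and $\tau$ is bijective on $H$.

\medskip
\emph{Step 4: clearing denominators.} Let $v\in H$ be the class of a cocycle $z\in K^n$. The element $z$ comes from an \'etale $A$-algebra, so Lemma~\ref{lem:ore} gives $z=\sum_{i=1}^r a_iz^{p^i}$ in $L\otimes_AK^n$, with $a_i\in L$. Thus $v=\sum a_iF^i(v)$. Choose $0\ne f\in A$ with all $fa_i\in A$, and use Step 2 to write $v=fw$ with $w\in H$. Dividing the equation by $f$ gives
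\[
w=\sum_{i=1}^r a_if^{p^i-1}F^i(w).
\]
These coefficients lie in $A$. By Step 3 we get $w=0$, and so $v=0$.
\end{proof}

\subsection{Vanishing and comparison}

\begin{theorem}\label{thm:main}
Let $\G$ be a quasi-coherent sheaf on a Henselian scheme $X$ over a Henselian pair of positive characteristic.
\begin{enumerate}[(i)]
\item The presheaf $\G_\het$ on the small h-\'etale site $X_\het$ is a sheaf.
\item If $X$ is affine and $\G=\widetilde M$, then $\H^i(X,\G)=0=\H^i(X_\het,\G_\het)$ for $i>0$.
\item The natural map $\H^i(X,\G)\to\H^i(X_\het,\G_\het)$ is bijective for all $i\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call an object $U$ of $X_\het$ \emph{basic} if $U=\sph(A,I)$ and the pullback of $\G$ to $U$ is associated to an $A$-module $M$. The basic opens of any object form a base of its topology. If $\{\sph(E_j^h)\to U\}$ is a standard covering of a basic object, then its members and their fiber products over $U$ are basic. Its augmented \v{C}ech complex with coefficients in $\G_\het$ is the complex $M\otimes_AK$ for $B=\prod E_j$. Proposition~\ref{prop:key} therefore says:
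\begin{equation}\label{cech}\tag{$\star$}
\text{standard coverings of basic objects have exact augmented \v{C}ech complexes.}
\end{equation}

(i) By definition $\G_\het$ is a Zariski sheaf on each object $Y$. A section over $Y$ that vanishes on an h-\'etale covering vanishes on every basic open of $Y$, by Lemma~\ref{lem:standard} and \eqref{cech}, and so is zero. Given compatible sections on a covering of $Y$, the same two facts produce a section on each basic open. By the uniqueness just proved, these agree on overlaps, and the section obtained by gluing them restricts to the given ones.

(ii) By Lemma~\ref{lem:standard} and \eqref{cech}, Cartan's criterion (Lemma~\ref{lem:cartan}) applies to the basic objects and their standard coverings. It also applies in the Zariski topology, to the basic opens and their finite coverings by distinguished opens.

(iii) Let $\pi\colon X_\het\to X_{\rm Zar}$ be the natural morphism of sites, so that $\pi_*\G_\het=\G$. For $j>0$, the sheaf $R^j\pi_*\G_\het$ is associated to the presheaf $U\mapsto\H^j(U_\het,\G_\het)$, which vanishes on basic opens by (ii). Hence $R^j\pi_*\G_\het=0$. The map in question is the edge map of the Leray spectral sequence for $\pi$, so it is bijective.
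\end{proof}

\begin{corollary}
Let $(A,I)$ be a Henselian pair of positive characteristic, $Y$ an $A$-scheme, and $\F$ a quasi-coherent sheaf on $Y$. Write $\F^h$ for its pullback to the $I$-adic Henselization $Y^h$. For each $j$, one of the comparison maps
\[
\H^j(Y,\F)\to\H^j(Y^h,\F^h),\qquad \H^j(Y_\et,\F_\et)\to\H^j\bigl((Y^h)_\het,(\F^h)_\het\bigr)
\]
is bijective if and only if the other is.
\end{corollary}

\begin{proof}
The comparison maps commute with change of topology. This identifies their sources, because quasi-coherent sheaves on a scheme have the same Zariski and \'etale cohomology \stacks{03DW}. It identifies their targets by Theorem~\ref{thm:main}(iii).
\end{proof}

\section{Finitely presented sheaves}

We now turn to Theorem A. We first give the counterexample, which uses only Definition~\ref{def:sph}, and then determine which finitely presented sheaves come from modules.

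\subsection{A line bundle without sections}

\begin{theorem}\label{thm:counter}
Let $k$ be a field and $(A,I)$ the Henselization of $k[x,y]$ along the curve $y(y-x(x-1))=0$. Some invertible sheaf on $\sph(A,I)$ has no nonzero global section, and so is not associated to any $A$-module.
\end{theorem}

\begin{proof}
Put $R=k[x,y]$, $t=y(y-x(x-1))$ and $X=\sph(A,I)$. The space $X$ is the union of a line and a parabola, which meet exactly at $(0,0)$ and $(1,0)$. It is covered by
\[
U=D(x)=X\setminus\{(0,0)\},\qquad U'=D(x-1)=X\setminus\{(1,0)\}.
\]
Each of these is connected, being a union of two irreducible curves with a common point. Their intersection is the disjoint union of two nonempty opens, $W_0$ on the line and $W_1$ on the parabola. The element $u=1+t$ is a unit of $A$. Glue $\O_U$ to $\O_{U'}$ by $1$ on $W_0$ and by $u$ on $W_1$. We obtain an invertible sheaf $\mc L$ with
\[
\Gamma(X,\mc L)=\{(a,b)\in\O(U)\times\O(U') : a=b\text{ on }W_0,\ \ a=ub\text{ on }W_1\}.
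\]

For $z\in X$, the local ring $\O_{X,z}=(R_z)^h$ is a filtered colimit of \'etale $R_z$-algebras. It is normal by Lemma~\ref{lem:etale}(c), and being local it is a domain. It contains $R$ by flatness, and its elements are algebraic over $k(x,y)$. So each germ of a section $s$ of $\O_X$ has a monic minimal polynomial over $k(x,y)$. This polynomial is locally constant in $z$. Indeed, after clearing denominators, the minimal polynomial of $s_z$ kills $s$ on a neighborhood of $z$, and it is irreducible.

Now let $(a,b)\in\Gamma(X,\mc L)$. By connectedness, all germs of $a$ have the same minimal polynomial, and so do all germs of $b$. The equation on $W_0$ shows that these two polynomials are equal. Call this polynomial $m(T)$, and let $d\ge1$ be its degree. The equation on $W_1$ gives
\[
m(T)=u^d\,m(T/u),\qquad\text{and hence}\qquad m(0)=u^d\,m(0).
\]
Since $u$ is a nonconstant polynomial, $u^d\neq1$. Thus $m(0)=0$, and $m(T)=T$ by irreducibility. All germs of $a$ and $b$ vanish, so $\Gamma(X,\mc L)=0$.

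If $\mc L$ were isomorphic to $\widetilde M$, then $M=\Gamma(X,\mc L)=0$, which is absurd as $\mc L\neq0$.
\end{proof}

\begin{remark}\label{rmk:gap}
An invertible sheaf is finitely presented, so Theorem~\ref{thm:counter} contradicts \cite[Theorem 3.2.8]{dev}. The proof given there deduces $\H^1(X,\mf m\F)=0$, for a maximal ideal $\mf m\subset A$, from \cite[Theorem 3.2.6]{dev}. That theorem concerns only sheaves associated to $A$-modules, and $\mf m\F$ is not known to be one. For $\F=\mc L$ the vanishing is false, since $\Gamma(X,\mc L/\mf m\mc L)\simeq A/\mf m$ injects into $\H^1(X,\mf m\mc L)$. The comparison theorem is unaffected, because it needs vanishing only on a base of the topology.
\end{remark}

\begin{example}
Theorem A also fails along a smooth curve. In the notation above, $R$ is free over the polynomial ring $k[x,t]$, with basis $1,y$. Let $X'$ be the Henselization of $\spec(k[x,t])$ along the line $t=0$, and let $\phi\colon X\to X'$ be the induced map. By Lemma~\ref{lem:hens}(b), the sheaf $\phi_*\O_X$ is free of rank $2$. The opens $U$ and $U'$ are the preimages of $D(x)$ and $D(x-1)$. Hence $\phi_*\mc L$ is locally free of rank $2$ on $X'$, and it has no nonzero global section.
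\end{example}

\subsection{Sheaves that come from modules}

The next lemma holds in any characteristic. It is the only place where we compare \'etale sheaves on $\spec(A)$ and $\spec(A/I)$, and we do so only in degree $0$ (Lemma~\ref{lem:hzero}).

\begin{lemma}\label{lem:sub}
Let $X=\sph(A,I)$. Every submodule $\mc N\subseteq\O_X^n$ of finite type equals $\widetilde N$ for a finitely generated submodule $N\subseteq A^n$.
\end{lemma}

\begin{proof}
For an $A$-algebra $R$, let $\Phi(R)$ be the set of finitely generated submodules of $R^n$. A ring map sends a submodule to the span of its image. The functor $\Phi$ commutes with filtered colimits, since equality of two finite spans is witnessed by finitely many equations. By faithfully flat descent, $\Phi$ defines a sheaf of sets on $\spec(A)_\et$.

By Lemma~\ref{lem:hzero}(a), the inverse image of this sheaf on $\spec(A_f^h)$ has global sections $\Phi(A_f^h)$. By Lemma~\ref{lem:hzero}(b), these are also the sections over $D(f)$ of its inverse image on $\spec(A/I)$. The identifications respect restriction, so $D(f)\mapsto\Phi(A_f^h)$ is a sheaf on the distinguished opens of $X$.

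Cover $X$ by opens $D(f_j)$ on which finitely many sections generate $\mc N$, and let $N_j\in\Phi(A_{f_j}^h)$ be their span. Then $\mc N|_{D(f_j)}=\widetilde{N_j}$. Both $N_j$ and $N_l$ map to $\mc N(D(f_jf_l))$ in $\Phi(A^h_{f_jf_l})$. Hence the $N_j$ come from a single $N\in\Phi(A)$, and $\widetilde N=\mc N$.
\end{proof}

\begin{theorem}\label{thm:corrected}
Let $(A,I)$ be a Henselian pair of positive characteristic. For a finitely presented sheaf $\F$ on $X=\sph(A,I)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\F$ is associated to an $A$-module;
\item $\H^i(X,\F)=0$ for all $i>0$;
\item $\F$ is generated by global sections.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i) $\implies$ (ii) is Theorem~\ref{thm:main}(ii).

For (ii) $\implies$ (iii), cover $X$ by $r$ distinguished opens on each of which $\F$ is associated to a module. By Theorem~\ref{thm:main}(ii), the alternating \v{C}ech complex of this covering computes the cohomology of every sheaf with the same property. For such sheaves, cohomology therefore commutes with direct sums and vanishes in degrees $\ge r$.

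Choose a free resolution $P_\bullet$ of the $A$-module $A/I$ with $P_0=A$. Let $\mc Z_j$, $\mc B_j$ and $\mc H_j$ be the sheaves of cycles, boundaries and homology of $P_\bullet\otimes_A\F$. On a member of the covering, where $\F=\widetilde N$, all of these are associated to modules, and $\mc H_j$ is associated to ${\rm Tor}_j^A(A/I,N)$. This module is killed by $I$. Thus $\mc H_j$ is a quasi-coherent sheaf on the affine scheme $\spec(A/I)$, and has no higher cohomology. By (ii), neither has $P_j\otimes_A\F$. The exact sequences
\[
0\to\mc Z_{j+1}\to P_{j+1}\otimes_A\F\to\mc B_j\to0,\qquad 0\to\mc B_{j+1}\to\mc Z_{j+1}\to\mc H_{j+1}\to0
\]
now give $\H^i(X,\mc B_j)\simeq\H^{i+1}(X,\mc B_{j+1})$ for $i\ge1$. As $\mc B_0=I\F$, we obtain
\[
\H^1(X,I\F)\simeq\H^{r+1}(X,\mc B_r)=0.
\]
Every global section of $\F/I\F$ therefore lifts to $\F$. These sections generate $\F/I\F$, which is quasi-coherent on $\spec(A/I)$. By Nakayama's lemma, their lifts generate every stalk of $\F$.

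For (iii) $\implies$ (i), note that finitely many global sections suffice to generate $\F$, because $\F$ is of finite type and $X$ is quasi-compact. The kernel of the resulting surjection $\O_X^n\to\F$ is of finite type, since $\F$ is finitely presented. By Lemma~\ref{lem:sub} it is some $\widetilde N$, and then $\F$ is associated to $A^n/N$.
\end{proof}

\begin{remark}\label{rmk:dimone}
If $A$ is moreover Noetherian of dimension at most $1$, then every finitely presented $\F$ satisfies these conditions. Indeed, the zero ideal is a finite product of primes, so $\F$ has a finite filtration in which each quotient is quasi-coherent and killed by a prime $\mf p$. If $I\subseteq\mf p$, that quotient is quasi-coherent on $\spec(A/I)$. Otherwise it is supported on $V(I+\mf p)$, a finite set of closed points. In both cases it has no higher cohomology, so (ii) holds.
\end{remark}

\section{Appendix: standard facts}

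We state here the results from the literature that are used above.

\subsection{Henselian pairs and \'etale algebras}

\begin{lemma}\label{lem:hens}
Let $J$ be an ideal of a ring $R$, and let $R^h$ be the Henselization along $J$.
\begin{enumerate}[(a)]
\item The pair $(R^h,JR^h)$ is initial among Henselian pairs under $(R,J)$. The ring $R^h$ is the filtered colimit of the \'etale $R$-algebras $R'$ with $R/J=R'/JR'$, each of which has Henselization $R^h$. In particular $R^h$ is $R$-flat and $R^h/JR^h=R/J$ \cite[Tags 0A02, 0AGU]{stacks}.
\item Henselization commutes with filtered colimits of pairs \stacks{0A04} and, by its universal property, with finite products. For a finite $R$-algebra $S$, such as a quotient, $S^h=R^h\otimes_RS$ \stacks{0DYE}.
\item If $(R,J)$ is Henselian, then $J$ lies in the Jacobson radical, and every $R$-algebra map from an \'etale $R$-algebra to $R/J$ lifts to $R$ \stacks{09XI}.
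\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:etale}
\begin{enumerate}[(a)]
\item An \'etale algebra over a filtered colimit of rings is the base change of an \'etale algebra at some stage. The same holds for faithfully flat \'etale algebras \cite[8.8.2, 8.10.5, 17.7.8]{ega}.
\item For a faithfully flat map $R\to S$, the Amitsur complex $0\to R\to S\to S\otimes_RS\to\cdots$ is exact, and descent data for modules are effective \cite[Tags 023M, 023N]{stacks}.
\item \'Etale algebras over a normal ring are normal, and so are filtered colimits of normal rings \cite[Tags 033C, 037D]{stacks}.
\end{enumerate}
\end{lemma}

\subsection{Sheaves on sites}

\begin{lemma}[Cartan's criterion]\label{lem:cartan}
Let $\G$ be an abelian sheaf on a site and $\mc C$ a class of objects. Suppose that each $U\in\mc C$ has a cofinal system of coverings $\{U_j\to U\}$ for which all $U_{j_0}\times_U\dots\times_UU_{j_n}$ lie in $\mc C$ and the \v{C}ech cohomology of $\G$ vanishes in positive degrees. Then $\H^i(U,\G)=0$ for all $U\in\mc C$ and $i>0$ \stacks{03F9}.
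\end{lemma}

The last statement is needed only for Lemma~\ref{lem:sub}.

\begin{lemma}\label{lem:hzero}
Let $\Phi$ be a sheaf of sets on $\spec(R)_\et$.
\begin{enumerate}[(a)]
\item If $S$ is a filtered colimit of \'etale $R$-algebras $S_\lambda$, then the inverse image of $\Phi$ on $\spec(S)$ has global sections $\varinjlim\Phi(S_\lambda)$ \cite[Expos\'e VII, Section 5]{sga}.
\item If $(R,J)$ is Henselian, then $\Phi$ and its inverse image on $\spec(R/J)$ have the same global sections \stacks{09ZH}.
\end{enumerate}
\end{lemma}

\end{document}
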